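\documentclass{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\po}{\mathcal{P}}
\newcommand{\Stab}{\operatorname{Stab}}

\title{A short proof that sparse does not imply semisparse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1999 Hartley conjectured that the sparse subgroups of a string Coxeter group are all semisparse.
Hubard and Toledo refuted the conjecture in each rank $n\geq 4$, using a maniplex with $192$ flags and an induction on the rank.
We give a short proof of their theorem, directly from the definitions: a single formula defines an action on $\ZZ_2^{n}\times\ZZ_2$ whose point stabilizer is a counterexample, for all $n\geq 4$ at once.
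A variation of the formula shows that every finite polytope of rank at least $4$ comes from a sparse group that is not semisparse.
\end{abstract}

\maketitle

\section{Introduction}

An abstract polytope is a ranked poset that behaves locally like the face lattice of a convex polytope.
Its maximal chains are called {\em flags}, and the universal string Coxeter group $\W=\langle r_0,\dots,r_{n-1}\rangle$ permutes them, with $r_i$ replacing the face of rank $i$.
Maniplexes \cite{wilson} are edge-coloured graphs that encode more general actions of $\W$.
A maniplex also has a poset of faces, and it is {\em unfaithful} when two of its flags lie in exactly the same faces.

Hartley \cite{allpolytopes} proved that each polytope is isomorphic to a poset $\po(\W,N)$ of double cosets, for a suitable $N\leq\W$.
The group $N$ is {\em sparse} when this poset is a polytope, and {\em semisparse} when in addition $N$ can be recovered from the polytope as the stabilizer of its base flag.
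He conjectured that the second property follows from the first \cite[Conjecture 5.2]{more}.

In 2023 Hubard and Toledo \cite{HT} showed that the conjecture fails in all ranks $n\geq4$.
Their proof has three stages.
They first translate the problem into the search for an unfaithful maniplex whose poset is a polytope.
They then find one in rank $4$, by placing voltages on selected edges of the flag graph of a polytope with $96$ flags and checking that each face has a connected lift to the double cover.
Lastly, they show that a certain extension raises the rank while preserving unfaithfulness, the diamond condition and strong flag-connectivity.

More recently, Cunningham, Moch\'an, Montero, Poto\v{c}nik and Toledo \cite{CMMPT} characterized the unfaithful rotary maniplexes of rank $4$.
One cause of unfaithfulness that they identify is a non-trivial element common to $\langle r_0r_1\rangle$ and $\langle r_2r_3\rangle$ in the automorphism group, since such an element stabilizes every face of the base flag \cite[Theorem 3.2(v) and Proposition 3.5]{CMMPT}.
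Their Proposition 4.2 gives examples, among them one with $32$ flags.

In this paper we prove the theorem of Hubard and Toledo by one calculation modulo $2$.
We start from the polytope with just two faces of each rank, whose flags are the vectors of $\ZZ_2^n$, and append one coordinate that no face detects.
The plan of taking a double cover in which all faces stay connected is that of \cite{HT}, and in rank $4$ our example is an instance of the mechanism described in \cite{CMMPT}.
What we add is a formula that works in all ranks and whose poset can be read off at sight.
As a result, the proof needs no case analysis, no extensions and no theory of maniplexes, and it uses no result of the papers above.

The sections are arranged as follows.
Section \ref{sec:basic} recalls the definitions, and Section \ref{sec:main} contains the whole proof of the theorem.
The rest consists of complements.
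In Section \ref{sec:covers} we replace the base polytope by an arbitrary finite one, and in Section \ref{sec:low} we determine what happens in ranks $3$ and $4$.
Section \ref{sec:remarks} closes with some remarks, including the minimality of our examples.

\section{Basic notions}\label{sec:basic}

\subsection{Abstract polytopes}

Let $\po$ be a poset with a least element, a greatest element and a rank function onto $\{-1,0,\dots,n\}$, in which every flag has one element of each rank.
Elements of rank $i$ are called {\em $i$-faces}; for $i=0$, $1$ and $n-1$ they are {\em vertices}, {\em edges} and {\em facets}.
We write $\Psi_i$ for the $i$-face of a flag $\Psi$, and we omit the least and greatest faces when listing a flag.
The poset $\po$ is an {\em $n$-polytope} if it has the following two properties (see \cite{arp}).
\begin{enumerate}
\item {\em Diamond condition.} For $0\leq i\leq n-1$, exactly two $i$-faces lie between any $(i-1)$-face and any $(i+1)$-face above it.
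\item {\em Strong flag-connectivity.} One can pass from any flag to any other by changing one face at a time, never changing a face that the two have in common.
\end{enumerate}
By (1), there is a unique flag $\Psi^i$ that differs from $\Psi$ in rank $i$ only.
The rule $r_i\Psi=\Psi^i$ defines a transitive left action of
\[
\W=\langle r_0,\dots,r_{n-1}\mid r_i^2=1,\ r_ir_j=r_jr_i \text{ for } |i-j|>1\rangle
\]
on the set $\F(\po)$ of flags.
We put $\W_i=\langle r_j\mid j\neq i\rangle$.

\subsection{Sparse groups}\label{sec:sparse}

We use the definitions of \cite{HT}.
For $N\leq\W$ and $0\leq i\leq n-1$, the $i$-faces of $\po(\W,N)$ are the double cosets $\W_iwN$ with $w\in\W$.
An $i$-face is below a $j$-face when $i\leq j$ and the two intersect, and a least and a greatest face are adjoined.
The {\em base flag} is $\Phi=\{\W_iN\mid 0\leq i\leq n-1\}$.
The group $N$ is {\em sparse} if $\po(\W,N)$ is a polytope, and a sparse group is {\em semisparse} if $N=\Stab_\W(\Phi)$.

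Suppose that $\W$ acts transitively on a set $X$ and that $N$ is the stabilizer of $o\in X$.
The bijection $wN\mapsto wo$ takes the cosets contained in $\W_iwN$ to the points of the orbit $\W_iwo$.
We may therefore regard the $i$-faces of $\po(\W,N)$ as the $\W_i$-orbits on $X$, with incidence given by intersection.
The base flag then consists of the orbits through $o$.

\section{A counterexample in every rank $n\geq 4$}\label{sec:main}

Fix $n\geq4$ and let $X=\ZZ_2^n\times\ZZ_2$.
We write its points as $(x,t)$ with $x=(x_0,\dots,x_{n-1})$, we let $e_0,\dots,e_{n-1}$ be the standard basis of $\ZZ_2^n$, and we set $x_{-1}=0$.
Define
\begin{equation}\label{eq:action}
r_i(x,t)=(x+e_i,\ t+x_{i-1})\qquad(0\leq i\leq n-1).
\end{equation}

\begin{lemma}\label{lem:orbits}
Formula \eqref{eq:action} defines a transitive action of $\W$ on $X$.
The orbits of $\W_i$ are the two sets $X_i^c=\{(x,t)\mid x_i=c\}$, where $c\in\ZZ_2$.
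\end{lemma}

\begin{proof}
The map $r_i$ reads only $x_{i-1}$, and changes only $x_i$ and $t$.
Hence $r_i^2=1$, and $r_i$ commutes with $r_j$ when $|i-j|>1$.
So we have an action of $\W$.
For $1\leq j\leq n-1$, applying $r_j,r_{j-1},r_j,r_{j-1}$ in turn gives
\begin{equation}\label{eq:twist}
(r_{j-1}r_j)^2(x,t)=\bigl(x,\ t+x_{j-1}+x_{j-2}+(x_{j-1}+1)+x_{j-2}\bigr)=(x,t+1).
\end{equation}
Since $n\geq4$, the group $\W_i$ contains $(r_0r_1)^2$ or $(r_2r_3)^2$, so it can change $t$ alone.
Its generators change each $x_j$ with $j\neq i$, one at a time, and never change $x_i$.
Its orbits are thus $X_i^0$ and $X_i^1$.
As $r_i$ interchanges these two sets, $\W$ is transitive.
\end{proof}

This is all we need to obtain the main theorem of \cite{HT}.

\begin{theorem}\label{teo:main}
For every $n\geq4$, the stabilizer $N\leq\W$ of the point $(0,0)\in X$ is sparse and is not semisparse.
\end{theorem}

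\begin{proof}
By Lemma \ref{lem:orbits} and Section \ref{sec:sparse}, the $i$-faces of $\po(\W,N)$ are $X_i^0$ and $X_i^1$.
Clearly $X_i^c$ meets $X_j^d$ whenever $i\neq j$, so any two faces of different ranks are incident.
The diamond condition follows, and the flags are the sets $\Phi_x=\{X_i^{x_i}\mid 0\leq i\leq n-1\}$ with $x\in\ZZ_2^n$.
We pass from $\Phi_x$ to $\Phi_y$ by changing, one by one, the coordinates in which $x$ and $y$ differ; this is strong flag-connectivity.
Hence $N$ is sparse.

The action on flags is $r_i\Phi_x=\Phi_{x+e_i}$, so $(r_0r_1)^2$ fixes the base flag $\Phi_0$.
By \eqref{eq:twist} it moves $(0,0)$, so it does not belong to $N$.
Hence $N$ is not semisparse.
\end{proof}

The map $(x,t)\mapsto\Phi_x$ is two-to-one and commutes with $\W$.
Thus $N$ is a subgroup of index $2$ in the stabilizer of the base flag.

\section{Double covers of other polytopes}\label{sec:covers}

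The proof above depends on one feature of \eqref{eq:action}: a turn around a polygon at either end of a flag changes $t$.
We can arrange this over any polytope in which those polygons are finite.

\begin{theorem}\label{teo:all}
Let $\po$ be a polytope of rank $n\geq4$ in which every $2$-face has finitely many vertices and every $(n-3)$-face lies in finitely many facets.
Then $\po\cong\po(\W,N)$ for a sparse group $N$ of index $2$ in the stabilizer of the base flag.
In particular, every finite polytope of rank at least $4$ comes from a sparse group that is not semisparse.
\end{theorem}

\begin{proof}
Choose a vertex $v(F)$ of each $2$-face $F$, and a facet $f(G)$ above each $(n-3)$-face $G$.
Noting that $1\neq n-2$, define $\zeta_i\colon\F(\po)\to\ZZ_2$ by
\[
\zeta_i(\Psi)=
\begin{cases}
1&\text{if $i=1$ and $\Psi_0=v(\Psi_2)$,}\\
1&\text{if $i=n-2$ and $\Psi_{n-1}=f(\Psi_{n-3})$,}\\
0&\text{otherwise,}
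\end{cases}
\]
and put $r_i(\Psi,t)=(\Psi^i,t+\zeta_i(\Psi))$ on $\F(\po)\times\ZZ_2$.
The value $\zeta_i(\Psi)$ depends only on $\Psi_{i-1}$ and $\Psi_{i+1}$, which are unchanged by $r_i$ and by each $r_j$ with $|i-j|>1$.
Hence the relations of $\W$ hold.

Let $\Psi$ be a flag and let $p$ be the number of vertices of $\Psi_2$.
The faces below $\Psi_2$ form a $p$-gon, and $(r_0r_1)^p$ carries $\Psi$ once around it, applying $r_1$ exactly once at each vertex.
Therefore $(r_0r_1)^p(\Psi,t)=(\Psi,t+1)$.
Dually, $(r_{n-1}r_{n-2})^q(\Psi,t)=(\Psi,t+1)$, where $q$ is the number of facets above $\Psi_{n-3}$.
Each $\W_i$ contains one of these two elements, because $\{0,1\}$ and $\{n-2,n-1\}$ are disjoint.

By strong flag-connectivity, $\W_i$ is transitive on the flags through any given $i$-face $F$.
So the orbits of $\W_i$ on $\F(\po)\times\ZZ_2$ are the sets $\{\Psi\mid F\in\Psi\}\times\ZZ_2$, and $\W$ is transitive.
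Two such sets meet exactly when the corresponding faces of $\po$ are incident.
Fix a flag $\Phi$ and let $N$ be the stabilizer of $(\Phi,0)$.
By Section \ref{sec:sparse}, $\po(\W,N)\cong\po$, with the base flag corresponding to $\Phi$.
Finally, $\Stab_\W(\Phi)$ is transitive on $\{\Phi\}\times\ZZ_2$, so $N$ has index $2$ in it.
\end{proof}

\section{Ranks $3$ and $4$}\label{sec:low}

For converse statements we must exclude a degeneracy that the definition in Section \ref{sec:sparse} allows.
Take the flags of the cube, and redefine $r_1$ so that it fixes some flag $\Psi$ and also $\Psi^1$.
In rank $3$ this is still an action of $\W$.
No $\W_i$-orbit changes, since a cycle remains connected when an edge is deleted.
The new stabilizer of $\Psi$ is therefore sparse, but it contains $r_1$ and so does not even fix the base flag.

Let us call a sparse group $N$ {\em non-degenerate} if $\W_ir_iwN\neq\W_iwN$ for all $i$ and $w$.
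The groups of Theorems \ref{teo:main} and \ref{teo:all} have this property, because there $r_i$ moves each point out of its $\W_i$-orbit.
For such a group, the flags $\{\W_jwN\}_j$ and $\{\W_jr_iwN\}_j$ differ in rank $i$ only.
Induction on the length of $w$ then gives
\begin{equation}\label{eq:flags}
w\Phi=\{\W_jwN\mid 0\leq j\leq n-1\},
\end{equation}
and in particular $N\leq\Stab_\W(\Phi)$.

\begin{lemma}\label{lem:free}
Let $N$ be a non-degenerate sparse group.
If some flag $\Psi$ of $\po(\W,N)$ has trivial stabilizer in some $\W_i$, then $N$ is semisparse.
\end{lemma}

\begin{proof}
Write $\Psi=w\Phi$ and let $u\in\Stab_\W(\Phi)$.
By \eqref{eq:flags} we have $\W_iwuN=\W_iwN$, so $wu=gwm$ with $g\in\W_i$ and $m\in N$.
Then $g\Psi=gwm\Phi=wu\Phi=\Psi$.
Hence $g=1$ and $u=m\in N$.
\end{proof}

Hubard and Toledo \cite[Section 3]{HT} prove the conjecture in rank $3$ by an argument that applies to groups whose Schreier graph is a maniplex.
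Such groups contain no conjugate of $r_1$, so the next proposition recovers their result.

\begin{proposition}
In rank $3$, a sparse group $N$ is semisparse if and only if it contains no conjugate of $r_1$.
\end{proposition}

\begin{proof}
The condition is necessary because $r_1$ fixes no flag of a polytope.
Assume that it holds, so that $r_1y\neq y$ for all $y\in\W/N$.
The edge through $y$ is $\{y,r_2y,r_0y,r_2r_0y\}$.
It meets only the vertices through $y$ and $r_0y$, which are therefore distinct by the diamond condition.
Dually, $y$ and $r_2y$ lie in distinct $2$-faces.
So no other point of this edge shares both the vertex and the $2$-face of $y$.
As $r_1y$ shares both, it lies in another edge.
Thus $N$ is non-degenerate.
None of $r_0$, $r_2$, $r_0r_2$ fixes a flag of a polytope, so Lemma \ref{lem:free} applies with $i=1$.
\end{proof}

In rank $4$, the hypothesis of Theorem \ref{teo:all} turns out to be necessary.

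\begin{proposition}
A $4$-polytope comes from a non-degenerate sparse group that is not semisparse if and only if each of its $2$-faces has finitely many vertices and each of its edges lies in finitely many facets.
\end{proposition}

\begin{proof}
Sufficiency is Theorem \ref{teo:all}.
For necessity, suppose by duality that the $2$-face of some flag $\Psi$ has infinitely many vertices.
An element of $\W_2=\langle r_0,r_1\rangle\times\langle r_3\rangle$ that fixes $\Psi$ preserves $\Psi_3$, and so lies in $\langle r_0,r_1\rangle$.
This infinite dihedral group acts freely on the flags of an infinite polygon.
Hence $\Psi$ has trivial stabilizer in $\W_2$, and Lemma \ref{lem:free} applies.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The group of Theorem \ref{teo:main} has index $2^{n+1}$ in $\W$, while the groups built in \cite[Sections 4 and 5]{HT} have index $192\cdot4^{n-4}$.
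No non-degenerate counterexample has smaller index than ours.
Indeed, a polytope of positive rank has at least two facets, so by induction an $n$-polytope has at least $2^n$ flags.
A proper subgroup of a flag stabilizer therefore has index at least $2^{n+1}$.

Our group is also normal.
The permutation $(x,t)\mapsto(x,t+1)$ is central in the group generated by the maps \eqref{eq:action}, and modulo this permutation the generators commute.
So that group has order at most $2^{n+1}$ and acts regularly on $X$.
It is the familiar central extension of $\ZZ_2^n$ defined by a bilinear form, and we claim no novelty for it as a group.
For $n=4$, omitting the term $x_1$ from the formula for $r_2$ gives instead the maniplex of type $\{4,2,4\}$ with $32$ flags that appears in \cite[Proposition 4.2]{CMMPT}.

Finally, for $n\geq5$ we have not determined which infinite polytopes come from non-degenerate sparse groups that are not semisparse.
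Theorem \ref{teo:all} gives a sufficient condition, and Lemma \ref{lem:free} a necessary one.

\begin{thebibliography}{9}

\bibitem{CMMPT}
G. Cunningham, E. Moch\'an, A. Montero, P. Poto\v{c}nik and M. Toledo,
\emph{Unfaithful rotary $4$-maniplexes}, arXiv:2612.25478 (2026).

\bibitem{allpolytopes}
M. I. Hartley,
\emph{All polytopes are quotients, and isomorphic polytopes are quotients by conjugate subgroups},
Discrete Comput. Geom. \textbf{21} (1999), 289--298.

\bibitem{more}
M. I. Hartley,
\emph{More on quotient polytopes},
Aequationes Math. \textbf{57} (1999), 108--120.

\bibitem{HT}
I. Hubard and M. Toledo,
\emph{Sparse groups need not be semisparse}, arXiv:2308.09054 (2023).

\bibitem{arp}
P. McMullen and E. Schulte,
\emph{Abstract regular polytopes},
Encyclopedia of Mathematics and its Applications, vol. 92, Cambridge University Press, 2002.

\bibitem{wilson}
S. Wilson,
\emph{Maniplexes: Part 1: Maps, polytopes, symmetry and operators},
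Symmetry \textbf{4} (2012), 265--275.

\end{thebibliography}

\end{document}
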